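\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\d{{\rm d}}
\def\ex{{\rm e}}
\def\i{{\rm i}}
\def\rv{r_{\rm v}}
\def\E{\mathbb{E}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\begin{document}

\title{Exact decay law for the concentration fluctuations of large Stokes number particles in random velocity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the concentration fluctuations that survive, at large Stokes number $S$, in a particle suspension stirred by a smooth random flow. We use the Langevin model for particle pairs studied by Olla and Vuolo. Every order of their expansion around independent Brownian particles is shown to be non-negative in Fourier space. We prove that the series converges at large $S$, also without molecular diffusion, and we find the asymptotics of its sum. In an incompressible flow the concentration variance decays as $S^{-5/6}$ in three dimensions and as $S^{-2/3}$ in two. The law $S^{-1}$, predicted from the second order of the expansion, is therefore not the leading behavior, which first appears at third order. We also obtain the leading correction to all moments of the collision velocity. In incompressible flows it is negative and of order $S^{-1/2}$.
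\end{abstract}

\section{Introduction}

Heavy particles carried by a random flow do not remain uniformly distributed, even if the flow is homogeneous and incompressible. The resulting clusters, together with the relative velocities of nearby particles, control the collision rate in aerosols and clouds \cite{shaw,review}. Much of what is understood about them comes from models in which the flow is a smooth Gaussian field with a short correlation time \cite{wm,bcht}. Inertia is measured there by the Stokes number $S$, the particle relaxation time in units of the correlation time of the flow.

At moderate $S$, the pair correlation diverges at small separations, with an exponent fixed by the correlation dimension. Simulations show that this dimension reaches the dimension $D$ of space at a finite $S$ \cite{bch}, a fact explained by projection from phase space and by caustics \cite{bcht,meibohm}. The related power laws in the relative velocity distribution are derived in \cite{gm}. Above the threshold, the spatial dimension no longer measures the inhomogeneity. The question is then how fast the suspension approaches the uniform Maxwellian gas of Abrahamson \cite{abrahamson}.

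Olla and Vuolo addressed this question, first heuristically \cite{ov1} and then by an expansion in the correlation between the forces on two particles \cite{ov2}. In 1D (one dimension), the first order gives a concentration variance $\propto S^{-1/2}\ln S$. In a 3D incompressible flow the first order vanishes, and they concluded from the second order that the variance decays as $S^{-1}$. Higher orders were taken to be smaller, and regularity of the pair distribution was assumed on numerical grounds. We know of no later determination of the rate; see \cite{review} for a recent survey.

Here we control the whole series. For $D\le3$, we prove that all orders beyond the first are bounded by the same power $S^{-(D+2)/6}$, and that after division by this power their sum has a finite limit. In an incompressible flow, the second order drops out of the limit but the third does not. The variance is thus asymptotic to a positive constant times $S^{-5/6}$ in 3D and $S^{-2/3}$ in 2D, at fixed Kubo number. The 1D law of \cite{ov2} is confirmed.

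The proof is carried out in Fourier space, in both position and velocity. The corresponding equation without friction is known from models of plasma turbulence in 1D \cite{adkins,nastac}, where it describes a cascade in phase space. We read it as the equation of a jump process, and bound the series by a supersolution. The supersolution comes from the theory of moment Lyapunov exponents \cite{furstenberg,arnold,bs}.

Section 2 defines the model and Sec.~3 derives the series. Section 4 proves convergence, gives the large $S$ limit and treats compressible flows. The incompressible case is in Sec.~5, the collision velocities are in Sec.~6, and Sec.~7 concludes. The three appendices contain the proofs of the estimates used along the way.

\section{The stochastic model}

Let the flow have amplitude $\sigma_u$, correlation length $\rv$, correlation time $\tau_E$ and normalized spatial covariance $g$. With $\tau_S$ the relaxation time, the Stokes and Kubo numbers are $S=\tau_S/\tau_E$ and $K=\sigma_u\tau_E/\rv$. In \cite{ov2}, the separation $r$ and the relative velocity $\nu$ of two particles obey, in units $\sigma_u=\tau_S=1$,
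\[
\dot r=\nu,\qquad \dot\nu=-\nu+b(r)\xi,\qquad b^2=q^2(1-ag),\qquad q^2=4/(Sa).
\]
Here $\xi$ is white noise, and $a=Pe/(1+Pe)\in(0,1]$, where $Pe$ is the Peclet number. The value $a=1$ means no molecular diffusion. This Langevin model is our starting point, and all our statements refer to it. Inertia enters only through $\epsilon=K^2S$.

We measure lengths in units of $\rv$ and times in units of $\gamma\tau_S$, with
\beq
\gamma=(a/2\epsilon)^{1/3}.
\label{gamma}
\eeq
The equations become
\beq
\d r=\nu\,\d t,\qquad \d\nu=-\gamma\nu\,\d t+\sqrt2\,[1-ag(r)]^{1/2}\,\d W .
\label{sde}
\eeq
We treat $a$ and $\gamma$ as independent parameters, and use the abbreviations
\beq
\beta=\gamma^{3/2},\qquad \mu=(2\pi)^{D/2}\gamma^{1+D/2}.
\label{mu}
\eeq

Throughout, $D\in\{1,2,3\}$ and the flow is isotropic:
\[
g(r)=\int\d l\,\ex^{\i l\cdot r}\hat g(l),\qquad
\hat g(l)=E_T(|l|)(1-\hat l\hat l)+E_L(|l|)\,\hat l\hat l,\qquad g(0)=1,
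\]
with $\hat l=l/|l|$ and $E_T,E_L\ge0$. We assume that $\hat g$ is continuous and decays faster than any power. Incompressibility means $E_L=0$. The matrix $1-ag$ is non-negative with bounded second derivatives, so its square root is Lipschitz \cite{sv} and Eq.~(\ref{sde}) is well posed.

Put $E(l)={\rm tr}\,\hat g(l)$ and $w(l,\eta)=\eta\cdot\hat g(l)\eta$. The function $w$ is even in $l$, and for some $m>0$
\beq
0\le w\le E(l)|\eta|^2,\qquad \int\d l\,w=|\eta|^2,\qquad \int\d l\,|l|^2w=m|\eta|^2 .
\label{w}
\eeq

The particles start independent, uniformly distributed and Maxwellian. The initial pair measure is thus Lebesgue measure in $r$, times the centered Gaussian in $\nu$ with variance $1/\gamma$ per component. Let $\rho_t$ be its evolution under Eq.~(\ref{sde}), and $1+f(r,t)$ the density of its spatial marginal. We shall prove that $f(r)=\lim_{t\to\infty}f(r,t)$ exists. As in \cite{ov2}, $f(0)$ is the concentration variance in units of the squared mean concentration, with the Poisson noise removed.

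We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and denote averages by $\E$. Constants $c,C>0$ may depend on $g$ and on auxiliary exponents, but never on $a$ or $\gamma$.

\section{Perturbation theory}

Let $z=(k,\eta)\in\mathbb R^{2D}$ and
\[
\Phi(z,t)=(2\pi)^{-D}\int\rho_t(\d r,\d\nu)\,\ex^{-\i(k\cdot r+\eta\cdot\nu)} .
\]
The initial condition is $\Phi_0=\delta(k)\ex^{-|\eta|^2/2\gamma}$. The generator of Eq.~(\ref{sde}) acts on the plane wave in the same way as the operator $\mathcal T+aJ$ acts on its label $z$, where
\beq
\mathcal T=(k-\gamma\eta)\cdot\nabla_\eta-|\eta|^2,\qquad
J\varphi(k,\eta)=\int\d l\,w(l,\eta)\,\varphi(k-l,\eta).
\eeq
The semigroup of $\mathcal T$ is $\mathcal S_t\varphi(z)=\ex^{-A_t}\varphi(z_t)$, with $z_t=(k,\eta_t)$ and
\beq
\dot\eta_t=k-\gamma\eta_t,\qquad \eta_0=\eta,\qquad A_t=\int_0^t\d s\,|\eta_s|^2 .
\label{flow}
\eeq
Direct substitution shows that $\mathcal S_t\Phi_0=\Phi_0$.

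By Eq.~(\ref{w}), $\mathcal L=\mathcal T+J$ generates a Markov process. It follows Eq.~(\ref{flow}), and at rate $|\eta|^2$ the vector $k$ makes a jump with density $w(l,\eta)/|\eta|^2$. The process does not explode, because $\mathcal L\langle z\rangle^2\le(1+m)\langle z\rangle^2$ and the jump rate is locally bounded. For $a<1$ it is killed with probability $1-a$ at each jump. Let $\mathcal P_t$ be the resulting semigroup.

To justify its use in infinite volume, multiply the initial measure by $\ex^{-|r|^2/2\Lambda^2}$. This replaces $\delta(k)$ by a Gaussian $\delta_\Lambda(k)$ of variance $\Lambda^{-2}$. The transform $\Phi^\Lambda$ is bounded, and It\^o's formula gives
\[
\Phi^\Lambda(t)=\mathcal S_t\Phi^\Lambda(0)+a\int_0^t\d s\,\mathcal S_sJ\Phi^\Lambda(t-s).
\]
After $n$ iterations, the remainder is at most a constant times the probability of $n$ or more jumps before $t$, which tends to zero. Hence
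\[
\Phi^\Lambda(t)=\mathcal S_t\Phi^\Lambda(0)+a\int_0^t\d s\,\mathcal P_{t-s}J\mathcal S_s\Phi^\Lambda(0).
\]
At fixed $t$ and $\gamma$, the function $J\mathcal S_s\Phi^\Lambda(0)$ is bounded uniformly in $s\le t$ and $\Lambda\ge1$. Indeed, $|\eta|^2$ is at most a constant times $|\eta_s|^2+|k|^2$, and these two terms are controlled by $\ex^{-|\eta_s|^2/2\gamma}$ and by $\delta_\Lambda$. As $\Lambda\to\infty$, this function tends pointwise to
\[
J\Phi_0=w(k,\eta)\ex^{-|\eta|^2/2\gamma}.
\]
Using dominated convergence in Fourier space and monotone convergence of the measures, we obtain
\beq
\Phi(t)=\Phi_0+a\int_0^t\d s\,\mathcal P_sJ\Phi_0
\label{finite}
\eeq
as tempered distributions.

The last term is non-negative and increases with $t$. Sorting it by the number of jumps, we find that its limit is
\beq
\Psi=\sum_{n\ge1}a^n\Phi_n,\qquad \Phi_n=P^n\Phi_0\ge0,\qquad P=GJ,\qquad G=\int_0^\infty\d t\,\mathcal S_t .
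\label{series}
\eeq
The corresponding terms in the pair correlation are
\beq
f_n(r)=\int\d k\,\ex^{\i k\cdot r}\,\Phi_n(k,0).
\label{fn}
\eeq
This is the expansion of \cite{ov2}, in powers of $a$ at fixed $q$. Its form shows that different orders cannot cancel in $f(0)$. In particular, every single term gives a lower bound on the variance.

\section{Convergence at large Stokes number}

\subsection{Bounds on the series}

We need two estimates. Set $\alpha=D-1$ for $D=2,3$, and $\alpha=1/2$ for $D=1$, so that $\alpha<D$. In Appendix A we prove that, for $0<\gamma\le1$ and every $j$,
\beq
\Phi_2\le C_j\,\mu\,|k|^{-\alpha}\langle z\rangle^{-j},\qquad
J\Phi_2\le C_j\,\mu\,|\eta|^2\langle z\rangle^{-j}.
\label{low}
\eeq
In Appendix B we find $\theta>D$, $\gamma_0\in(0,1]$ and a smooth function $V$, all depending only on $g$, such that for $0\le\gamma\le\gamma_0$
\beq
c\langle z\rangle^{-\theta}\le V\le C\langle z\rangle^{-\theta},\qquad
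\mathcal LV\le-\omega,\qquad \omega=c|\eta|^2\langle z\rangle^{-\theta-2}.
\label{super}
\eeq
From now on $0<\gamma\le\gamma_0$.

Integrating $-\mathcal TV\ge JV+\omega$ along Eq.~(\ref{flow}) gives $V\ge PV+G\omega$. By iteration, $\sum_{n\ge0}P^nG\omega\le V$. Since Eq.~(\ref{low}) implies $\Phi_3\le C\mu G\omega$, we obtain
\beq
\sum_{n\ge N+3}\Phi_n\le C\mu P^NV\le C\mu V,\qquad N\ge0 .
\label{tail0}
\eeq

We also need the tail of the series to be small uniformly in $\gamma$. For $k\ne0$ we have $A_\infty=\infty$, so $P$ is the transition kernel of the chain $(k_n,\eta_n)$ observed just after each jump. By Eq.~(\ref{w}), $k_n$ is a martingale and $\E|k_N-k_0|^2=mN$. The Hessian of $\langle k\rangle$ is at least $\langle k\rangle^{-3}$, and $\langle k-sl\rangle\le\sqrt2\langle k\rangle\langle l\rangle$ for $0\le s\le1$. Taylor's formula therefore gives $P\langle k\rangle-\langle k\rangle\ge c\langle k\rangle^{-3}$. Summing,
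\[
\sum_{n<N}\E\langle k_n\rangle^{-3}\le C\,\E|k_N-k_0|\le C\sqrt N .
\]
Now $P^nV$ decreases with $n$, and $V\le C\langle k\rangle^{-1}$. By Jensen's inequality,
\[
(P^NV)^3\le N^{-1}\sum_{n<N}P^n(V^3)\le CN^{-1/2}.
\]
Thus, for $k\neq0$ and $N\ge1$,
\beq
\sum_{n\ge N+3}\Phi_n\le C\mu\min\big(\langle k\rangle^{-\theta},N^{-1/6}\big).
\label{tail}
\eeq

Equation (\ref{w}) gives $\Phi_1\le E(k)$. Together with Eqs.~(\ref{low}) and (\ref{tail0}), this yields
\beq
\Psi\le C\,\mathcal E(k),\qquad \sum_{n\ge2}\Phi_n\le C\mu\,\mathcal E(k),\qquad
\mathcal E(k)=(1+|k|^{-\alpha})\langle k\rangle^{-\theta},
\label{envelope}
\eeq
and $\mathcal E$ is integrable. Each $\Phi_n$ with $n\ge1$ is continuous for $k\ne0$, by dominated convergence and Eq.~(\ref{A1}) below. By Eq.~(\ref{tail}), so is $\Psi$. It follows that
\beq
\hat\rho(r,\eta)=\ex^{-|\eta|^2/2\gamma}+\int\d k\,\ex^{\i k\cdot r}\Psi(k,\eta)
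\label{hatrho}
\eeq
is bounded and jointly continuous.

The same argument applies at finite $t$, where each term of Eq.~(\ref{finite}) is smaller than its limit. The functions so obtained are positive definite in $\eta$, because $\rho_t\ge0$. They converge to $\hat\rho$ uniformly in $r$, by monotone convergence in the $k$ integral. The theorems of Bochner and L\'evy then give a limiting velocity measure $\rho(r,\d\nu)$ at every $r$, with Fourier transform $\hat\rho(r,\eta)$. Setting $\eta=0$, we conclude that
\beq
f(r)=\lim_{t\to\infty}f(r,t)=\sum_{n\ge1}a^nf_n(r),\qquad 0<a\le1,
\label{converge}
\eeq
where both the limit and the sum are uniform in $r$. In particular, $f$ is bounded and continuous even for $a=1$. This is the regularity assumed in \cite{ov2}.

\subsection{The large $\epsilon$ limit}

As $\gamma\to0$, the source $J\Phi_0/\mu$ concentrates to $E(k)\delta(\eta)$. Let $G_0$ be the operator $G$ at $\gamma=0$, and define
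\beq
\begin{gathered}
h(k,\eta)=\int_0^\infty\frac{\d T}{T^D}\;w(k+\eta/T,\eta)\,E(\eta/T)\,\ex^{-|\eta|^2T/3},\\
\phi_2=G_0h,\qquad \phi_{n+1}=G_0J\phi_n .
\end{gathered}
\label{h}
\eeq
We show in Appendix A that $\Phi_n/\mu\to\phi_n$ for every $n\ge2$ and $k\ne0$. The bounds (\ref{tail}) and (\ref{envelope}) pass to the limit. By dominated convergence, they imply
\[
\sum_{n\ge2}\int\d k\,\big|\Phi_n(k,0)/\mu-\phi_n(k,0)\big|\to0 .
\]
We have thus proved that, as $\gamma\to0$ and uniformly in $r$ and $a$,
\beq
f(r)=af_1(r)+\mu\,[F_a(r)+o(1)],
\label{main}
\eeq
where
\beq
F_a=\sum_{n\ge2}a^nF^{(n)},\qquad F^{(n)}(r)=\int\d k\,\ex^{\i k\cdot r}\phi_n(k,0).
\label{F}
\eeq
The coefficients $F^{(n)}(0)$ are non-negative and have a finite sum. Being the transform of an integrable function, $F_a$ is continuous and vanishes at infinity.

\subsection{The compressible case}

For $\eta=0$, the vector $\eta_t$ is parallel to $k$. With $s=\gamma t$, one has $A_t+|\eta_t|^2/2\gamma=(|k|/\beta)^2(s-1+\ex^{-s})$. An integration by parts then gives
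\beq
\Phi_1(k,0)=E_L(|k|)\,\Xi(|k|/\beta),\qquad
\Xi(y)=\int_0^\infty\d s\,\ex^{-s-y^2(s-1+\ex^{-s})} .
\label{first}
\eeq
Clearly $\Xi\le1$, and $y\,\Xi(y)\to\sqrt{\pi/2}$ as $y\to\infty$.

In 1D we have $\mu=\sqrt{2\pi}\beta$, and Eq.~(\ref{main}) gives
\[
f(0)=\big[\sqrt{2\pi}\,aE_L(0)+o(1)\big]\,\beta\ln(1/\beta).
\]
For $g=\ex^{-r^2/2}$ and $a=1$ this is $f(0)\sim\ln\epsilon/(2\sqrt{2\epsilon})$. This is the first order formula of \cite{ov2}, now established for the full solution. For $D=2,3$ we have $\mu=o(\beta)$, so that
\beq
f(0)=a\beta\sqrt{\pi/2}\;I_L+o(\beta),\qquad I_{L,T}=\int\frac{\d k}{|k|}\,E_{L,T}(|k|).
\label{comp}
\eeq
The first order is therefore dominant for compressible flows in 2D and 3D.

\section{Concentration fluctuations in incompressible flows}

Now let $D=2$ or $3$ and $E_L=0$. Then $w(l,\eta)=E_T(|l|)|\hat l\wedge\eta|^2$ vanishes when $l$ and $\eta$ are parallel. Equation (\ref{first}) gives $f_1=0$. At second order, Eq.~(\ref{h}) gives $h(k,kt)=0$, and so
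\[
\phi_2(k,0)=\int_0^\infty\d t\,\ex^{-|k|^2t^3/3}\,h(k,kt)=0 .
\]
Hence $F^{(2)}=0$ and $f_2=o(\mu)$. This agrees with the estimate $f_2(0)=O(\epsilon^{-1})$ obtained in 3D in \cite{ov2}.

The cancellation has a geometric origin. The term $F^{(n)}$ is an integral over closed polygons in $\eta$ space, with $n$ sides, that start and end at the origin. A polygon with two sides lies on a line, and incompressibility gives it zero weight. A triangle need not lie on a line. Writing out Eq.~(\ref{h}), we find
\beq
F^{(3)}(0)=\int\d k_0\,\d k_1\int_{\mathbb R_+^3}\frac{\d t_0\,\d t_1\,\d t_2}{t_2^D}\,
w(k_0-k_1,\eta_1)\,w(k_1-k_2,\eta_2)\,E(k_2)\,\ex^{-A},
\label{third}
\eeq
where $\eta_1=k_0t_0$, $\eta_2=\eta_1+k_1t_1$, $k_2=-\eta_2/t_2$ and
\[
3A=t_0|\eta_1|^2+t_1\big(|\eta_1|^2+\eta_1\cdot\eta_2+|\eta_2|^2\big)+t_2|\eta_2|^2 .
\]

The integrand is continuous and non-negative, so it suffices to find one point where it is positive. Choose $\kappa>0$ with $E_T(\kappa)>0$. In a coordinate plane, take
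\[
k_0=-\tfrac\kappa5(2,1),\qquad k_1=\tfrac\kappa5(1,3),\qquad (t_0,t_1,t_2)=(3,1,1).
\]
Then $\eta_1=-\frac\kappa5(6,3)$ and $k_2=-\eta_2=\kappa(1,0)$. The jumps are $k_0-k_1=-\frac\kappa5(3,4)$ and $k_1-k_2=\frac\kappa5(-4,3)$. Both have length $\kappa$, as does $k_2$. The first is not parallel to $\eta_1$, and the second is not parallel to $\eta_2$. Therefore $F^{(3)}(0)>0$ for every incompressible spectrum.

Combining Eqs.~(\ref{gamma}), (\ref{mu}) and (\ref{main}), we reach our main result. For every fixed $a\in(0,1]$,
\beq
\boxed{\;\lim_{\epsilon\to\infty}\epsilon^{(D+2)/6}f(0)=(2\pi)^{D/2}\Big(\frac a2\Big)^{(D+2)/6}\sum_{n\ge3}a^nF^{(n)}(0)\in(0,\infty).\;}
\label{law}
\eeq
The variance decays as $\epsilon^{-5/6}$ in 3D and as $\epsilon^{-2/3}$ in 2D. Each partial sum in Eq.~(\ref{law}) is a lower bound on the amplitude.

Equation (\ref{main}) also gives the profile: $f(r)/f(0)\to F_a(r)/F_a(0)$, uniformly in $r$. Since $F_a$ vanishes at infinity, the correlation length is of the order of $\rv$. The longer length $\epsilon^{1/2}\rv$, found in 1D in \cite{ov2}, does not carry over to this case.

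The exponent has a simple interpretation, which is not needed for the proof. Pairs with $|\nu|\lesssim1$ are too slow to cross the correlated region ballistically. Their velocity is $\epsilon^{-1/6}$ times the thermal one, the scale already singled out in \cite{ov1,ov2}. They make up a fraction $\gamma^{D/2}$ of all pairs. Without friction, a distribution that is flat in phase space would remain flat. Over this range of velocities, the Maxwellian departs from flatness by a relative amount $\gamma$. The product of the two factors is $\gamma^{1+D/2}$.

\section{Relative velocity statistics}

The same bounds determine the collision velocities in $D=2,3$, for any compressibility. Let $u=\sqrt\gamma\,\nu$, so that $u$ is a standard Gaussian vector for independent particles. By Eqs.~(\ref{envelope}) and (\ref{hatrho}), the characteristic function at contact is
\beq
\hat\rho(0,\sqrt\gamma\,\xi)=\ex^{-|\xi|^2/2}+a\beta\,\chi_\beta(\xi)+O(\mu),\qquad
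\chi_\beta(\xi)=\frac1\beta\int\d k\,\Phi_1(k,\sqrt\gamma\,\xi),
\label{char}
\eeq
uniformly in $\xi$. We show in Appendix C that $\chi_\beta$ tends to
\beq
\chi_0(\xi)=\sqrt{\frac\pi2}\int\frac{\d k}{|k|}\,\big(E_L+E_T|\xi_\perp|^2\big)\,\ex^{-|\xi_\perp|^2/2},
\label{chi0}
\eeq
where $\xi_\perp$ is the component normal to $k$. We also show there that the expansion can be used for all moments.

For each $k$, the integrand of Eq.~(\ref{chi0}) is the transform of a standard Gaussian on the hyperplane $k^\perp$, multiplied by $[E_L+E_T(D-1-|u|^2)]/|k|$. The Gaussian moments in $n$ dimensions are
\[
M_{p,n}=2^{p/2}\,\Gamma\big(\tfrac{n+p}2\big)\big/\Gamma\big(\tfrac n2\big),\qquad M_{p+2,n}=(n+p)M_{p,n}.
\]
Hence, for every $p>0$,
\beq
\int|u|^p\rho(0,\d\nu)=M_{p,D}+a\beta\sqrt{\pi/2}\;M_{p,D-1}\,(I_L-pI_T)+o(\beta).
\label{moments}
\eeq

In an incompressible flow $I_L=0$ and $f(0)=o(\beta)$, so every moment is reduced. In 3D, $\pi I_T/2$ equals the longitudinal integral scale $L=\int_0^\infty\d s\,g_{11}(s,0,0)$. For $a=1$, the ratios to the values for independent particles are
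\beq
\frac{\E(|\nu|\,|\,r=0)}{\E_0|\nu|}=1-\frac{\sqrt\pi\,L+o(1)}{4\sqrt\epsilon},\qquad
\frac{\E(|\nu|^2\,|\,r=0)}{\E_0|\nu|^2}=1-\frac{4L+o(1)}{3\sqrt{\pi\epsilon}} .
\eeq
The first ratio gives the leading correction to the mean relative speed in Abrahamson's collision rate.

The total correction to the collision velocity variance, estimated in \cite{ov2} to be $O(\epsilon^{-1})$, is thus of order $\epsilon^{-1/2}$. It comes from the first order term, which leaves the concentration uniform but changes the velocity distribution.

\section{Conclusion}

The expansion around independent Brownian particles converges at large Stokes number, for any molecular diffusivity. Beyond the first order, however, it is not ordered by powers of $\epsilon^{-1/2}$. The natural size of all the higher terms is $\epsilon^{-(D+2)/6}$, which is set by the slow pairs.

For compressible flows in 2D and 3D, and for the 1D flow of \cite{ov2}, the first order dominates. For incompressible flows, the first order vanishes and the second is anomalously small. The variance is then given by Eq.~(\ref{law}), to which the third and higher orders contribute. Its effect on collisions is smaller than that of the $O(\epsilon^{-1/2})$ reduction of the relative velocity.

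Our argument gives neither a numerical value for $\gamma_0$ nor a rate of convergence in Eq.~(\ref{law}), and the amplitude is obtained as a convergent series rather than in closed form. In 3D, the leading term exceeds the second order term of \cite{ov2} only by a factor of order $\epsilon^{1/6}$, so the crossover may be slow. Corrections to the Langevin model from a finite correlation time of the flow have not been considered.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A. The lowest orders and their limits}

\subsection*{Bounds along the flow}

Let $0\le\gamma\le1$. Multiply $\dot\eta_s+\gamma\eta_s=k$ by $s(t-s)$ and integrate by parts over $[0,t]$. The Cauchy--Schwarz inequality then gives
\beq
A_t\ge\frac{|k|^2t^3}{36(1+\gamma t)^2}.
\label{A1}
\eeq
Together with $\dot A_t=|\eta_t|^2$, this implies
\beq
\int_0^\infty\d t\,|\eta_t|^2\ex^{-A_t/2}\le2,\qquad
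\int_0^\infty\d t\,\ex^{-A_t/2}\le C\big(|k|^{-2/3}+\gamma^2|k|^{-2}\big).
\label{A2}
\eeq
For $\gamma>0$, the quantity $\gamma A_{1/\gamma}=\int_0^1\d s\,|\ex^{-s}\eta+(1-\ex^{-s})k/\gamma|^2$ is a positive definite quadratic form in $(\eta,k/\gamma)$. Hence
\beq
A_{1/\gamma}\ge c\,\big(|\eta|^2/\gamma+|k|^2/\gamma^3\big).
\label{A3}
\eeq
Finally, fix $j\ge1$ and let $N_t=\max(2\sqrt j\langle k\rangle,|\eta_t|)$. Wherever the second entry is the larger one, $|\d\ln N_t/\d t|\le2\le|\eta_t|^2/2j$. Therefore
\beq
\langle z\rangle^j\ex^{-A_t/2}\le C_j\langle z_t\rangle^j .
\label{A4}
\eeq

\subsection*{Proof of Eq.~(\ref{low})}

We first show that
\beq
\int\d k\,\langle z\rangle^j\Phi_1(k,\eta)\le C_j\,\mu\,|\eta|^{-\alpha}.
\label{A5}
\eeq
By Eq.~(\ref{A4}) and the decay of $\hat g$, for any $N$,
\[
\langle z\rangle^j\Phi_1\le C\langle k\rangle^{-N}\int_0^\infty\d t\,|\eta_t|^2\,\ex^{-|\eta_t|^2/3\gamma}\,\ex^{-A_t/2}.
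\]
The times $t>1/\gamma$ contribute at most $C\exp(-A_{1/\gamma}/2)$. By Eq.~(\ref{A3}), the integral of this over $k$ is at most
\[
C\gamma^{3D/2}\ex^{-c|\eta|^2/\gamma}\le C\gamma^{(3D+\alpha)/2}|\eta|^{-\alpha}=o(\mu)\,|\eta|^{-\alpha}.
\]

For $t\le1/\gamma$, change variables to $\zeta=\eta_t$ and $T=(\ex^{\gamma t}-1)/\gamma$. Then
\beq
k=\gamma\zeta+\frac{\zeta-\eta}T,\qquad
\d k\,\d t=(1+\gamma T)^{D-1}\,\frac{\d\zeta\,\d T}{T^D},\qquad 1+\gamma T\le\ex .
\label{A6}
\eeq
The path $\eta_s$ is the straight segment from $\eta$ to $\zeta$. It is covered in a time comparable to $T$, at a speed that varies by at most a factor $\ex$. With $y=|\zeta-\eta|$, it follows that $A_t\ge cTy^2$. Also $\langle k\rangle^{-N}\le C\langle\zeta\rangle^N\langle y/T\rangle^{-N}$. Substituting $\lambda=y/T$, the $T$ integral is bounded by a constant times
\[
\int_0^\infty\frac{\d T}{T^D}\,\langle y/T\rangle^{-N}\ex^{-cTy^2}
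=y^{1-D}\int_0^\infty\d\lambda\,\lambda^{D-2}\langle\lambda\rangle^{-N}\ex^{-cy^3/\lambda}\le Cy^{-\alpha}.
\]
For $D=1$ we have used $\ex^{-x}\le Cx^{-1/6}$. Since $\alpha<D$, the remaining integral obeys
\[
\int\d\zeta\,|\zeta|^2\ex^{-|\zeta|^2/4\gamma}|\zeta-\eta|^{-\alpha}\le C\gamma^{1+D/2}|\eta|^{-\alpha}.
\]
This proves Eq.~(\ref{A5}).

The inequality $\langle z\rangle\le\sqrt2\langle l\rangle\langle(k-l,\eta)\rangle$ now gives
\beq
J\Phi_1\le C_j\,\mu\,|\eta|^{2-\alpha}\langle z\rangle^{-j}.
\label{A7}
\eeq
Apply $G$, and use Eq.~(\ref{A4}), followed by H\"older's inequality between the two bounds (\ref{A2}). This is allowed because $0<\alpha\le2$. We get
\[
\Phi_2\le C_j\,\mu\,\langle z\rangle^{-j}\big(|k|^{-2/3}+|k|^{-2}\big)^{\alpha/2}.
\]
As $j$ is arbitrary, this is the first bound in Eq.~(\ref{low}). The second follows by applying $J$, since $|k|^{-\alpha}$ is locally integrable.

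\subsection*{The limit $\gamma\to0$}

In each of the following limits, the point $z$ may vary with $\gamma$, provided it converges to a point of the stated domain.

Consider $J\Phi_1(k,\eta)=\int\d k'\,w(k-k',\eta)\Phi_1(k',\eta)$ for $\eta\ne0$, and use Eq.~(\ref{A6}) for $k'$. By the bounds above, the regions $t>1/\gamma$ and $|\zeta|>|\eta|/2$ contribute $o(\mu)$. In the remaining region put $\zeta=\sqrt\gamma\,\xi$. At fixed $\xi$ and $T$, we have $k'\to-\eta/T$ and $A_t\to|\eta|^2T/3$. The same bounds provide an integrable majorant, and
\[
\int\d\xi\,w(k',\xi)\,\ex^{-|\xi|^2/2}=(2\pi)^{D/2}E(k').
\]
Hence $J\Phi_1/\mu\to h$ for $\eta\ne0$.

For $k\ne0$, the line $\eta+kt$ meets the origin at most once. Equations (\ref{A1}) and (\ref{A7}) then give $\Phi_2/\mu\to\phi_2$, by dominated convergence. Suppose next that $\Phi_n/\mu\to\phi_n$ for $k\ne0$. Equation (\ref{envelope}) allows us to pass to the limit under $J$, and gives $J\Phi_n/\mu\le C|\eta|^2$. Equation (\ref{A1}) and the bound $|\eta_t|\le|\eta|+|k|t$ allow us to pass to the limit under $G$. This completes the induction.

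\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B. Construction of the supersolution}

\subsection*{Large wavenumbers}

At large $z$ the jumps are relatively small, and we compare $\mathcal L$ with a diffusion. The matrix $\int\d l\,l_il_j\hat g_{nn'}(l)$, with index pairs $(i,n)$ and $(j,n')$, is symmetric and non-negative. So there are finitely many $D\times D$ matrices $B_i$ with
\[
\int\d l\;l\otimes l\;w(l,\eta)=\sum_i(B_i\eta)\otimes(B_i\eta).
\]
The left side is positive definite for $\eta\ne0$, so the vectors $B_i\eta$ span $\mathbb R^D$. Define
\[
\mathcal M=X_0+\tfrac12\sum_{i\ge1}X_i^2,\qquad X_0=k\cdot\nabla_\eta,\qquad X_i=(B_i\eta)\cdot\nabla_k .
\]
We claim that there is a smooth $H>0$ on $z\ne0$, homogeneous of degree $-\theta$ with $\theta>D$, such that
\beq
\mathcal MH\le-cH .
\label{B1}
\eeq
This is a statement about a negative moment Lyapunov exponent \cite{arnold,bs}. We prove it directly, by a unitarity argument that goes back to Furstenberg \cite{furstenberg}.

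Identify functions homogeneous of degree $-D$ with their restrictions to the unit sphere $\Sigma\subset\mathbb R^{2D}$. Each $X_i$, $i\ge0$, is linear and divergence free, and hence acts antisymmetrically in $L^2(\Sigma)$. Indeed, if $\varphi$ has degree $-2D$, the flux of $\varphi X_i$ through a centered sphere does not depend on its radius, so that $\int_\Sigma X_i\varphi=0$.

The brackets are
\[
[X_0,X_i]=(B_ik)\cdot\nabla_k-(B_i\eta)\cdot\nabla_\eta,\qquad
[X_0,[X_0,X_i]]=-2(B_ik)\cdot\nabla_\eta .
\]
For $\eta\ne0$, the $X_i$ and the first brackets span $\mathbb R^{2D}$. For $\eta=0$ and $k\ne0$, the first and second brackets do. The projections of these fields therefore span the tangent space of $\Sigma$ everywhere. H\"ormander's theorem \cite{hormander} states that an operator $\sum_{i\ge1}Y_i^2+Y_0+c(z)$ with smooth coefficients is hypoelliptic if the $Y_i$, $i\geq0$, and their brackets span the tangent space at each point. It applies to $\mathcal M^*-\lambda$ on $\Sigma$, for any real $\lambda$.

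The operator $\mathcal M$ generates the linear system $\d\eta=k\,\d t$, $\d k=\sum_iB_i\eta\,\d W_i$. Its fundamental matrix and the inverse of that matrix have moments of all orders. Its semigroup $U_t$ thus acts on $C(\Sigma)$, preserves positivity and preserves smoothness. With $\varphi_*=|z|^{-D}$ and the supremum norm on $\Sigma$, we have $\|U_t\|=\|U_t\varphi_*\|$. The growth rate $\lambda=\lim t^{-1}\ln\|U_t\|$ is finite, by Jensen's inequality and the exponential bound on second moments. We show that $\lambda<0$.

For $\lambda'>\lambda$, let $Y=\int_0^\infty\d t\,\ex^{-\lambda't}U_t\varphi_*$. Then
\[
\partial_t\big(\ex^{-\lambda't}U_tY\big)=-\ex^{-\lambda't}U_t\varphi_*\le-\|Y\|^{-1}\ex^{-\lambda't}U_tY,
\]
which implies $\|Y\|\ge1/(\lambda'-\lambda)$. Let $z'\in\Sigma$ be a maximum point of $Y$. The formula
\[
\pi'(\varphi)=\|Y\|^{-1}\int_0^\infty\d t\,\ex^{-\lambda't}U_t\varphi(z')
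\]
defines a probability measure on $\Sigma$. For smooth $\varphi$, it satisfies $\pi'((\lambda'-\mathcal M)\varphi)=\varphi(z')/\|Y\|$. A weak limit point $\pi$, as $\lambda'\downarrow\lambda$, therefore solves $\mathcal M^*\pi=\lambda\pi$. By hypoellipticity it has a smooth density $\psi\ne0$, and antisymmetry gives
\[
\lambda\int_\Sigma\psi^2=-\frac12\sum_{i\ge1}\int_\Sigma(X_i\psi)^2 .
\]
If $\lambda\ge0$, all the $X_i\psi$ with $i\ge1$ vanish. The homogeneous extension of $\psi$ is then independent of $k$ for $\eta\ne0$. It tends to zero as $|k|\to\infty$, so $\psi=0$, which is a contradiction.

Choose $T$ with $\|U_T\|<1$, and set $H_0=\int_0^T\d t\,U_t\varphi_*$. This function is smooth and positive, and $\mathcal MH_0=U_T\varphi_*-\varphi_*<0$. By compactness of $\Sigma$, the strict inequality persists for $H=|z|^{D-\theta}H_0$ if $\theta-D>0$ is small enough. This proves Eq.~(\ref{B1}).

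\subsection*{Extension to all wavenumbers}

Modify $H$ in $|z|<1$ so that it is smooth and positive everywhere. Its derivatives of order $j$ are $O(\langle z\rangle^{-\theta-j})$. Taylor's formula, the evenness of $w$ and the decay of $\hat g$ give
\[
|\mathcal LH-\mathcal MH|\le C\big(\gamma+\langle z\rangle^{-1}\big)H .
\]
So there are $\gamma_0$ and $R_0$ such that $\mathcal LH\le-cH$ for $\gamma\le\gamma_0$ and $|z|\ge R_0$.

Let $\Upsilon$ be smooth, concave and non-decreasing on $[0,\infty)$, equal to the identity near zero, and constant above $\min_{|z|\le R_0}H$. Since $\mathcal L$ is a Markov generator, concavity gives $\mathcal L\Upsilon(H)\le\Upsilon'(H)\mathcal LH$. Thus $\mathcal L\Upsilon(H)\le0$ everywhere, and $\mathcal L\Upsilon(H)\le-cH$ outside some ball $|z|\le R_1$.

Next let $Q=-|k|^2\vartheta(z/R_2)$. Here $0\le\vartheta\le1$ is smooth, has compact support and equals one on the unit ball. For $|z|\le R_1$ and $R_2$ large enough, Eq.~(\ref{w}) gives
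\[
\mathcal LQ\le-m|\eta|^2+\int_{|l|>R_2-R_1}\d l\,w(l,\eta)|k-l|^2\le-\tfrac12m|\eta|^2 .
\]
Moreover, $|Q|+|\mathcal LQ|\le CH$ everywhere, uniformly in $\gamma\le1$. For small enough $\kappa>0$, the function $V=\Upsilon(H)+\kappa Q$ satisfies Eq.~(\ref{super}).

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
\section*{Appendix C. Collision velocity moments}

Here $D=2,3$. Write $|u|^p=\sum_{j\in\mathbb Z}2^{jp}\psi(2^{-j}u)$, where $\psi\ge0$ is smooth and supported in $1/2\le|u|\le2$. Define
\[
n_j(r)=\int\psi(2^{-j}u)\,\rho(r,\d\nu).
\]
The Fourier transforms of these test functions all have the same $L^1$ norm. By Eq.~(\ref{char}),
\beq
n_j(0)=n_j^{(0)}+a\beta\,n_j^{(1)}+R_j,\qquad |R_j|\le C\mu,
\label{C1}
\eeq
where $n_j^{(0)}$ is the Gaussian value and $n_j^{(1)}$ is the pairing with $\chi_\beta$. We must justify the sum over $j$.

\subsection*{The first order term}

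Rescaling time by $\sqrt\gamma$ gives
\[
\chi_\beta(\xi)=\int\d k\int_0^\infty\d s\,w(k,\xi_s)\,\ex^{-Z_s},\qquad
Z_s=\frac{|\xi_s|^2}2+\beta\int_0^s\d s'\,|\xi_{s'}|^2,
\]
with $\dot\xi_s=k-\beta\xi_s$ and $\xi_0=\xi$. The exponent $Z_s$ is quadratic in $\xi$, and its Hessian is the identity. If we add to $\xi$ an imaginary part of norm at most one, the modulus of the integrand is therefore at most
\[
CE(k)\,\big(|\xi_s|^2+\ex^{-2\beta s}\big)\,\ex^{-Z_s},
\]
evaluated at the real part.

For $s\le1/\beta$, the point $\xi_s$ moves along a line with speed at least $|k-\beta\xi|/\ex$. The $s$ integral is then at most $CE(k)/|k-\beta\xi|$, which is uniformly integrable in $k$ because $D\ge2$. For $s>1/\beta$, Eq.~(\ref{A3}) bounds the $s$ integral by $C\beta^{-1}\ex^{-c|k|^2/\beta^2}$, whose integral over $k$ is $O(\beta^{D-1})$.

Two consequences follow. First, for real $\xi$,
\[
\chi_\beta(\xi)\to\int\d k\int_0^\infty\d s\,w(k,\xi+ks)\,\ex^{-|\xi+ks|^2/2}.
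\]
Symmetrizing under $k\to-k$ and doing the Gaussian integral gives Eq.~(\ref{chi0}). Second, $\chi_\beta$ is analytic and uniformly bounded in a complex strip, so each of its derivatives is bounded uniformly in $\xi$ and $\beta$. The Fourier transform of $\psi$ has vanishing moments of all orders. Taylor's formula thus gives, for every $N$,
\beq
|n_j^{(1)}|\le C_N\min(1,2^{-jN}).
\label{C2}
\eeq
By dominated convergence, $\sum_j2^{jp}n_j^{(1)}$ tends to the $p$-th moment of the signed measure with transform $\chi_0$.

\subsection*{The remainder}

Let $\varphi=\exp(|u|^2/8-\langle\beta r\rangle)$, and let $\mathcal G$ be the generator of Eq.~(\ref{sde}). Since $0\le1-ag\le2$,
\[
\mathcal G\varphi\le\gamma\big(|u|-|u|^2/8+D/2\big)\varphi\le\gamma\big(-\varphi+C\ex^{-\langle\beta r\rangle}\big).
\]
The spatial density of $\rho_t$ is bounded uniformly in $t$ and $\gamma$, by Eq.~(\ref{envelope}). It\^o's formula then gives $\int\varphi\,\d\rho_t\le C\beta^{-D}$, and Fatou's lemma extends this bound to $t=\infty$. Hence
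\[
\int_{|r|\le1}\d r\,n_j(r)\le C\beta^{-D}\exp(-4^j/32).
\]

Equation (\ref{envelope}) also gives $|n_j(r)-n_j(0)|\le C|r|^\kappa$, uniformly in $j$, for any fixed $0<\kappa<\min(1,\theta-D)$. Averaging over a ball of radius $b\le1$, we find
\[
n_j(0)\le Cb^\kappa+Cb^{-D}\beta^{-D}\exp(-4^j/32).
\]
The choice $b=\exp[-4^j/(32(D+\kappa))]$ yields $n_j(0)\le C\beta^{-D}\exp(-c\,4^j)$. With Eqs.~(\ref{C1}) and (\ref{C2}), it follows that $|R_j|\le C_N\beta^{-D}2^{-jN}$ for $j\ge0$.

Use this bound, with $N$ large, for $2^{jp}>\gamma^{-1/4}$, and use $|R_j|\le C\mu$ for the other $j$. Since $\mu\le C\gamma^2$,
\[
\sum_j2^{jp}|R_j|\le C\mu\gamma^{-1/4}+o(\beta)=o(\beta).
\]
This completes the proof of Eq.~(\ref{moments}).

\end{document}
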